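\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\D}{\mathrm D}
\newcommand{\K}{\mathrm K}
\newcommand{\cR}{\mathcal R}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
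\newcommand{\sS}{\mathscr S}
\newcommand{\an}{\mathrm{an}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\RHom}{R\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\AnSpec}{AnSpec}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\res}{res}

\title{A short proof of Cartier duality for gerbes of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rodr\'iguez Camargo's Cartier duality for algebraic and analytic vector bundles and their gerbes, in its full form as an isomorphism of Hopf algebras in the category of kernels. The Fourier--Mukai functors are tested on generators, and all five types of vector bundles are handled by one residue computation on the projective line. As an application we recover the equivalence between sheaves on the Hodge--Tate stack and weight one sheaves on the Simpson gerbe, together with the multiplicativity of weights.
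\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

In \cite{RC25}, Rodr\'iguez Camargo proves a Cartier duality for five types of vector bundles on analytic stacks. He extends it to gerbes, and deduces that the Hodge--Tate stack of a smooth rigid variety is dual to the Simpson gerbe of Bhatt and Zhang. We refer to \cite{ALRS26,Bha26} for the role of these objects in $p$-adic Hodge theory, and to \cite{Qin26} for a further use of the formalism.

His proof rests on a general criterion, \cite[Theorem 2.5.15]{RC25}. To establish it, one identifies a presentable enlargement of the category of kernels with a $2$-category of linear categories, by means of K\"unneth formulas for classifying stacks. One then computes Cartier duals by descent for a $1$-\'etale topology, modelled on the Gestalten of Scholze and Stefanich. To apply the criterion, one must also show in each example that a certain classifying stack has a descendable chart. This uses a $t$-structure on comodules and a resolution of the trivial representation.

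The goal of this paper is to prove the same theorems without any of these steps. Once the Fourier--Mukai transform has been defined as a map of Hopf algebras, its invertibility is a question about ordinary functors between stable categories. We answer that question by evaluating the functors on generators.

\subsection{Content of the paper}

Let $X$ and $Y$ be $!$-able commutative group stacks over $S$. In the category of kernels $\K_S$, the object $X$ is a Hopf algebra in two dual ways. The product of $[X]^*$ is the tensor product, and that of $[X]_!$ is convolution. A pairing $X\otimes Y\to B\Gm$ induces a map of Hopf algebras $[Y]_!\to[X]^*$, whose kernel is the line bundle classified by the pairing. We call the pairing \emph{perfect} if this map is an isomorphism. This is the notion called a $1$-categorical Cartier duality in \cite{RC25}.

The first result is \cite[Theorems 3.1.4 and 3.2.37]{RC25}. We state here its analytic case.

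\begin{theorem}[Theorem \ref{thm:VB}]
Let $S$ be an analytic stack over $\Q_{p,\square}$ and $W^{\an}$ an analytic vector bundle on $S$, for instance the universal one. Let $W^{*,\dagger}$ be the overconvergent neighbourhood of zero in its dual. The exponential induces isomorphisms of Hopf algebras in $\K_S$
\[
[BW^{*,\dagger}]_!\cong[W^{\an}]^*\qquad\text{and}\qquad [W^{*,\dagger}]_!\cong[BW^{\an}]^*.
\]
The analogous statements hold for algebraic, solid, disc and locally analytic bundles, and for tori.
\end{theorem}

The duality for gerbes, \cite[Proposition 3.3.3]{RC25}, is Theorem \ref{thm:gerbes} below. It gives the following application, which is \cite[Theorem 3.4.6]{RC25}.

\begin{theorem}[Theorem \ref{thm:HT}]
Let $X$ be a smooth rigid variety over a complete algebraically closed extension of $\Q_p$. The Simpson gerbe $\sS_X$ is Cartier dual to the extended Hodge--Tate stack. The category $\D(\sS_X)$ is the product of its weight subcategories. These are invertible over $\D(T_X^{*,\an}(-1))$ and multiplicative in the weight, and there is a $\D(T_X^{*,\an}(-1))$-linear equivalence
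\[
\D(X^{\HT})\cong\D(\sS_X)^{\wt=1}.
\]
\end{theorem}

Let us explain the proof. In rank one we are given a smooth group $g\colon G\to S$, an affinoid group $h\colon H\to S$ and a pairing $G\otimes H\to\Gm$. There are three observations.
\begin{enumerate}
\item In every example $G$ is the complement of a closed disc around $\infty$ in $\PP^1$. Hence its homology $g_\sharp1$ is a module of principal parts. The map $g_\sharp1\to h_*1$ given by the pairing is the Borel transform, and is visibly bijective.
\item This says that the transforms $\D(H)\to\D(BG)$ and $\D(G)\to\D(BH)$ send the structure sheaf to the regular representation. Adjunction then gives full faithfulness when one argument is pulled back from $S$.
\item It remains to know that these objects generate. For $H$ and $BG$ this is formal. For $G$ it follows by convolving with the Koszul resolution $1\xrightarrow{x}1$ of the origin. For $BH$ it follows by transforming that same resolution.
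\end{enumerate}
In particular, the descendability of $S\to BH$ is now an output of the argument.

\begin{remark}[Earlier work]
The statements, their formulation by Hopf algebras in $\K_S$, and the role of the map $g_\sharp1\to h_*1$ are due to \cite{RC25}. So are the reductions to rank one and to split gerbes, and the idea of checking multiplicativity of weights by descent. These steps are short and we prove them again; no result of that paper is assumed. Several of the dualities appeared first, without the Hopf algebra structure, in \cite[Section 4]{RC24}.

Comparing categories on generators is the standard method behind the Barr--Beck theorem, cf.\ \cite[Section 4.7.3]{HA}. For algebraic instances of Cartier duality see \cite{Lau96}, \cite[Section 2.4]{Bha22} and \cite{AM25}. Generation by a two-term resolution is used in a similar way in \cite[Section 3.5]{BL22}. Computing compactly supported cohomology by functions at the boundary is the method of \cite[Lecture VIII]{Sch19}. The duality between torsors and gerbes is explained in Arinkin's appendix to \cite{DP08}. Our contribution is Theorem \ref{thm:criterion}, with its direct proof, and the uniform verification of its hypotheses in Proposition \ref{prop:rankone}.
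\end{remark}

\subsection{Overview}

Section \ref{s:prelim} recalls the standard facts that we use, defines the Fourier--Mukai transform, and proves the criterion. Section \ref{s:examples} applies it to tori, vector bundles and gerbes, and ends with the Hodge--Tate stack.

\subsection{Conventions}

Categories are $\infty$-categories. We use the light analytic stacks of Clausen and Scholze, as presented in \cite{RC26}, and we fix a cutoff cardinal to avoid issues of size. Products are taken over the current base. A \emph{group} is a sheaf of connective $\Z$-modules, and $BG=G[1]$. A \emph{cover} is an epimorphism, and \emph{smooth} means cohomologically smooth. We write $\langle N\rangle$ for the thick subcategory generated by an object $N$.

\section{Preliminaries}\label{s:prelim}

\subsection{Analytic stacks}

We use the following standard properties of the six functor formalism $\D$ of quasi-coherent sheaves. See \cite[Theorem 3.4.11, Sections 4.5 and 4.7]{HM24}, \cite{Sch25} and \cite{RC26}.

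\begin{enumerate}
\item[(S1)] $\D$ is a sheaf. One can check that a map is $!$-able, smooth or prim on a cover of its target. One can also check $!$-ability on a $!$-able universal $!$-cover of the source.

\item[(S2)] If $f$ is smooth, then $f^*$ has the left adjoint $f_\sharp=f_!(f^!1\otimes-)$. This functor commutes with base change and satisfies the projection formula. If $f$ is prim, then $f_*$ has these two properties.

\item[(S3)] A smooth map with $f^*$ conservative is a universal $!$-cover \cite[Lemma 4.7.1]{HM24}. So is a prim map with $1\in\langle f_*1\rangle$, since $f_*1$ is then descendable \cite[Lemma 4.7.4]{HM24}. If $U\to X$ is a $!$-cover with \v Cech nerve $U^\bullet$, then $\D(X)=\varinjlim\D(U^\bullet)$ in presentable $\D(X)$-linear categories, along $!$-pushforwards.

\item[(S4)] Call $f\colon Y\to X$ \emph{induced} if it is a base change of a map of affinoids whose source has the induced analytic ring structure. Then $f$ is prim, $f_!=f_*$, and $f_*$ identifies $\D(Y)$ with $\Mod_{f_*1}\D(X)$.

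\item[(S5)] An open immersion $j\colon U\to X$ is smooth with $j^!=j^*$. If $I$ is the complementary idempotent algebra, then $j_!1=\fib(1\to I)$ and $\D(U)=\D(X)/\Mod_I\D(X)$. Every cover of an affinoid is refined by an affinoid $!$-cover, and such a $!$-cover is a composite of an open immersion and an induced map.

\item[(S6)] Let $f\colon\PP^1_A\to\AnSpec A$ be the algebraic projective line over an analytic ring. Then $f_!=f_*$, the map $f$ is smooth, $f^!1=\Omega^1[1]$, and the trace $f_*\Omega^1[1]\to1$ is an isomorphism. This is the base change to $A$ of classical Serre duality on $\PP^1_\Z$.
\end{enumerate}

\subsection{Cartier duality in the category of kernels}

The objects of $\K_S$ are the $!$-able stacks over $S$, and the category of morphisms $Y\to X$ is $\D(X\times Y)$. The category $\K_S$ is symmetric monoidal, compatibly with base change, and it receives a symmetric monoidal functor from correspondences. Every object is self-dual, and duality transposes kernels. See \cite[Sections 4.1 and 4.2]{HM24} and \cite[Appendix to Lecture V]{Sch25}.

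Pullback along the diagonal makes each object $X$ a commutative algebra $[X]^*$. If $X$ is a group, pullback along the group law makes $[X]^*$ a Hopf algebra. Its dual $[X]_!$ is given by the corresponding $!$-pushforwards.

We need the formal Cartier duality of \cite[Propositions 3.8.1 and 3.8.5, Remark 3.8.4]{Ell}. Let $\mathcal K$ be a symmetric monoidal category, and let $\Aff^1_{\mathcal K}$ send a commutative algebra $B$ to the commutative monoid $\mathrm{Map}_{\mathcal K}(1,B)$. Let $B$ and $C$ be bicommutative bialgebras, with $C$ dualizable. Then bilinear maps $\Spec B\times\Spec C\to\Aff^1_{\mathcal K}$ correspond naturally to bialgebra maps $C^\vee\to B$. The underlying morphism is the transpose of the element $1\to B\otimes C$ given by the bilinear map. (Any colimits needed for this are supplied by the Yoneda embedding of $\mathcal K$.)

\begin{construction}[cf.\ {\cite[Section 2.4]{RC25}}]\label{con:FM}
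Let $X\otimes Y\to B\Gm$ be a pairing of $!$-able groups over $S$, and let $P$ be the line bundle it defines on $X\times Y$. The functor $T\mapsto\Spec[T]^*$ preserves finite products. Its left Kan extension to presheaves preserves colimits and finite products, hence bilinear maps of commutative monoids. Moreover $\Aff^1_{\K_S}([T]^*)=(\D(T)^\simeq,\otimes)$, and this monoid receives a natural map from $B\Gm(T)$. So the pairing gives a bilinear map $\Spec[X]^*\times\Spec[Y]^*\to\Aff^1_{\K_S}$. We obtain a map of Hopf algebras
\[
\FM\colon[Y]_!\longrightarrow[X]^*
\]
with kernel $P$. By naturality, restricting the pairing along homomorphisms $u\colon X'\to X$ and $v\colon Y'\to Y$ replaces $\FM$ by $u^*\circ\FM\circ v_!$.

For $T\to S$ we write
\[
\Phi_T=\pr_{X,!}(P\otimes\pr_Y^*-)\colon\D(Y_T)\to\D(X_T)
\]
for the induced functor. It is symmetric monoidal from convolution to tensor product.
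\end{construction}

\begin{definition}
The pairing is \emph{perfect} if $X$ and $Y$ are $!$-able and $\FM$ is an isomorphism.
\end{definition}

\begin{lemma}\label{lem:perfect}
A pairing of $!$-able groups is perfect if and only if $\Phi_T$ is an equivalence for every $T\to S$. Perfectness is symmetric in $X$ and $Y$, is stable under base change and finite products of pairings, and can be checked on a cover of $S$.
\end{lemma}

\begin{proof}
An isomorphism in $\K_S$ gives an isomorphism in $\K_T$, so $\Phi_T$ is an equivalence. Conversely, for $T\in\K_S$ the functor $\Phi_T$ is composition with $\FM$ on morphisms out of $T$. So the Yoneda lemma applies. Exchanging $X$ and $Y$ replaces the kernel by its dual morphism, and a product of pairings gives the tensor product of morphisms. Finally, let $S'\to S$ be a cover. Then $!$-ability descends by (S1), and $\Phi_T$ is the limit of the functors $\Phi_{T\times_SS'^\bullet}$.
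\end{proof}

\subsection{A criterion for Cartier duality}

\begin{lemma}\label{lem:adjoint}
Let $F\colon\mathcal A\to\mathcal B$ and $V\colon\mathcal B\to\mathcal E$ be functors, and put $U=VF$.
\begin{enumerate}
\item Suppose that $U$ and $V$ have left adjoints, and that the map $\theta\colon V^L\to FU^L$ adjoint to the unit of $U$ is invertible. Then $\Hom(U^LM,N)\to\Hom(FU^LM,FN)$ is an isomorphism for all $M,N$.
\item Suppose that $U$ and $V$ have right adjoints, and that the map $\theta\colon FU^R\to V^R$ adjoint to the counit of $U$ is invertible. Then $\Hom(N,U^RM)\to\Hom(FN,FU^RM)$ is an isomorphism for all $M,N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), compose the map with the isomorphism
\[
\Hom(FU^LM,FN)\xrightarrow{\ \theta^*\ }\Hom(V^LM,FN)=\Hom(M,UN).
\]
The result is the adjunction isomorphism of $U$. Part (2) is dual.
\end{proof}

Let $g\colon G\to S$ be a smooth group, $h\colon H\to S$ an induced group, and $\psi\colon G\otimes H\to\Gm$ a pairing. For $M\in\D(S)$, adjunction and base change give
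\[
\Hom(g_\sharp g^*M,h_*h^*M)=\End(M_{G\times H}).
\]
Let $\beta_M\colon g_\sharp g^*M\to h_*h^*M$ correspond to multiplication by the function $\psi$, and write $\beta\colon g_\sharp1\to h_*1$ for the case $M=1$. The projection formulas give $\beta_M=\beta\otimes M$.

\begin{theorem}\label{thm:criterion}
Keep this notation, and let $e\colon S\to G$ be the zero section. Suppose that
\begin{enumerate}
\item[(a)] $g^!1\cong1[d]$ for some integer $d$;
\item[(b)] $\beta\colon g_\sharp1\to h_*1$ is an isomorphism;
\item[(c)] $e_!1\in\langle1_G\rangle$.
\end{enumerate}
Then $BG$ and $BH$ are $!$-able over $S$, and the two pairings $BG\otimes H\to B\Gm$ and $G\otimes BH\to B\Gm$ induced by $\psi$ are perfect.
\end{theorem}

\begin{proof}
All hypotheses are stable under base change. By Lemma \ref{lem:perfect}, it therefore suffices to prove the $!$-ability, and to show that each transform is an equivalence over $S$ itself.

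\emph{Step 1: the two functors.} Let $\sigma\colon S\to BG$ and $\tau\colon S\to BH$ be the standard covers. Their pullbacks along themselves are $g$ and $h$, so $\sigma$ is smooth and $\tau$ is prim. The functors $\sigma^*$ and $\tau^*$ are conservative. Let $P$ and $Q$ be the line bundles on $BG\times H$ and $G\times BH$ defined by $\psi$, and put
\begin{align*}
F_1&=\pr_{BG,*}(P\otimes\pr_H^*-)\colon\D(H)\to\D(BG),\\
F_2&=\pr_{BH,\sharp}(Q\otimes\pr_G^*-)\colon\D(G)\to\D(BH).
\end{align*}
These are the two transforms, the second one shifted by $[d]$. They preserve colimits, and they are defined whether or not $BG$ and $BH$ are $!$-able. The bundles $P$ and $Q$ are trivialized on $S\times H$ and $G\times S$. So base change gives
\[
\sigma^*F_1=h_*,\qquad\tau^*F_2=g_\sharp.
\]
As in Lemma \ref{lem:adjoint} we get, for $M\in\D(S)$, natural maps
\[
\theta_1\colon\sigma_\sharp M\to F_1h^*M,\qquad\theta_2\colon F_2g^*M\to\tau_*M.
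\]

\emph{Step 2: $\theta_1$ and $\theta_2$ are isomorphisms.} The identification $G=S\times_{BG}S$ gives an automorphism $\alpha$ of the functor $g^*\sigma^*$, and a base change isomorphism $\sigma^*\sigma_\sharp=g_\sharp g^*$. Likewise we have an automorphism $\alpha$ of $h^*\tau^*$, and $\tau^*\tau_*=h_*h^*$. Thus $\sigma^*\theta_1$ and $\tau^*\theta_2$ are both maps $g_\sharp g^*M\to h_*h^*M$. By the definition of the base change isomorphisms, they are adjoint respectively to
\[
g^*M\xrightarrow{\text{unit}}g^*h_*h^*M\xrightarrow{\alpha}g^*h_*h^*M,
\qquad
h^*g_\sharp g^*M\xrightarrow{\alpha}h^*g_\sharp g^*M\xrightarrow{\text{counit}}h^*M.
\]
Here $\alpha$ acts on $\pr_{G,*}M_{G\times H}$, resp.\ on $\pr_{H,\sharp}M_{G\times H}$. It is induced by the descent datum of $P$, resp.\ $Q$, and this is multiplication by $\psi$. Hence $\sigma^*\theta_1$ and $\tau^*\theta_2$ both equal $\beta_M=\beta\otimes M$, which is invertible by (b). We conclude by conservativity. (The opposite convention for descent data gives $\psi^{-1}$. This only composes $\beta$ with the inversion of $H$.)

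\emph{Step 3: $F_1$ is an equivalence.} Since $h_*$ is conservative, the objects $h^*M$ generate $\D(H)$ under colimits. So $F_1$ is fully faithful by Lemma \ref{lem:adjoint}(1). Its image is closed under colimits and contains the objects $\sigma_\sharp M$. These generate $\D(BG)$ because $\sigma^*$ is conservative. Moreover $\sigma$ is a universal $!$-cover by (S3), so $BG$ is $!$-able by (S1).

\emph{Step 4: $F_2$ is an equivalence.} Let $m$ be the group law of $G$, and let $N\star N'=m_!(N\boxtimes N')$ denote convolution. We have $e_!1\star N=N$. Since $(m,\pr_2)$ is an automorphism of $G\times G$, base change gives $1_G\star N=g^*g_!N$. So convolving (c) with $N$ yields
\[
N\in\langle g^*g_!N\rangle\qquad\text{for every }N\in\D(G).
\]
By Lemma \ref{lem:adjoint}(2), it follows that $F_2$ is fully faithful. Its image is therefore thick, and it contains every $\tau_*M$ by Step 2.

Now apply $F_2$ to (c). The bundle $Q$ is trivial on $\{0\}\times BH$, so $F_2(e_!1)=1[d]$. Also $F_2(1_G)=\tau_*1$. Hence
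\begin{equation}\label{eq:descendable}
1_{BH}\in\langle\tau_*1\rangle.
\end{equation}
Tensoring with $N\in\D(BH)$ gives $N\in\langle\tau_*\tau^*N\rangle$, so $F_2$ is essentially surjective. Finally, \eqref{eq:descendable} and (S3) show that $\tau$ is a universal $!$-cover. So $BH$ is $!$-able by (S1).
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Cartier duality for tori}

\begin{proposition}\label{prop:tori}
Over $\AnSpec\Z^{\mathrm{cond}}$, Theorem \ref{thm:criterion} applies to the constant group $G=\Z$, the group $H=\Gm$ and the pairing $\psi(n,y)=y^n$.
\end{proposition}

\begin{proof}
The stack $G$ is a disjoint union of points. So $g$ is smooth with $d=0$, and $e_!1$ is a summand of $1_G$. The map $\beta\colon\bigoplus_{n\in\Z}\Z\to\Z[y^{\pm1}]$ sends the $n$-th basis vector to $y^n$.
\end{proof}

\subsection{Cartier duality for vector bundles}

We first recall the five examples of \cite[Section 3.2]{RC25}. Let $R$ be either $\Z((\pi))$ with $|\pi|=1/2$, or $\Q_p$, with the analytic structure induced from $\Z_\square$. For $r\geq0$, the overconvergent closed disc $\DD^{\le r}$ is defined by the idempotent $R[t]$-algebra
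\[
R\langle t\rangle_{\le r}=\varinjlim_{r'>r}\Big\{\sum a_nt^n:|a_n|r'^n\to0\Big\}.
\]
Each row of the following table lists a base ring $A$, a ring stack $\cR$, two $\cR$-modules $G$ and $H$, and an idempotent $A[t]$-algebra $B\subset A[[t]]$. In row (3), $r>0$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
 & A & \cR & G & H & B\\ \hline
(1) & \Z^{\mathrm{cond}} & \G_a & \widehat{\G}_a & \G_a^\sharp & \Z[t]\\
(2) & \Z_\square & \G_{a,\square} & \G_{a,\square} & \widehat{\G}^\sharp_{a,\square} & \Z[[t]]\\
(3) & R & \DD^{\le1} & \DD^{<1/r} & \DD^{\sharp,\le r} & R\langle t\rangle_{\le r}\\
(4) & R & \G_a^{\an} & \G_a^{\an} & \G_a^{\sharp,\dagger} & R\langle t\rangle_{\le0}\\
(5) & \Q_{p,\square} & \Z_p^{la} & 1+\DD^{<1} & \Z_p^{la} & \Q_p\langle t\rangle_{\le1}
\end{array}
\]
The algebra $B$ describes both groups, as follows.

\emph{The group $G$.} Let $x$ be the coordinate of $G$; in row (5) the points of $G$ are written $1+x$. Put $t=1/x$. Then $G$ is the open complement in $\PP^1_A$ of the closed disc $Z=\AnSpec B$ around $\infty$. Indeed, in row (1) this complement is the locus where $x$ is nilpotent. In row (2) it is the complement of $\Z((x^{-1}))$ in the affine line, which is $\AnSpec\Z[x]_\square$ by \cite[Lecture VIII]{Sch19}. In the other rows it is the locus $|x|<1/r$, $|x|<\infty$ or $|x|<1$.

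\emph{The group $H$.} Put $b_n(y)=y^n/n!$ in rows (1)--(4), understood as a divided power, and $b_n(y)=\binom yn$ in row (5). Then $H$ is the affinoid, with induced structure, whose ring is
\begin{equation}\label{eq:OH}
\sO(H)=\Big\{\sum a_nb_n(y):\sum a_nt^n\in B\Big\},
\end{equation}
with the condensed structure of $B$. In rows (1)--(4) this is the definition. In row (5) it follows from Amice's theorem \cite{Ami64}: the functions $\lfloor n/p^k\rfloor!\binom yn$ form an orthonormal basis of the space of functions that are analytic on each coset of $p^k\Z_p$. One passes to the colimit over $k$, using $v_p(\lfloor n/p^k\rfloor!)=n/(p^k(p-1))+O(\log n)$.

\emph{The pairing.} It is
\begin{equation}\label{eq:psi}
\psi(x,y)=\sum_{n\geq0}b_n(y)x^n,
\end{equation}
that is, $\exp(xy)$ in rows (1)--(4) and $(1+x)^y$ in row (5).

In rows (1)--(4) the module structures are addition and multiplication of coordinates. The ring structure of $\sO(H)$ and these operations are well defined by the formulas
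\[
b_kb_l=\tbinom{k+l}{k}b_{k+l},\qquad b_n(y+y')=\sum_{k+l=n}b_k(y)b_l(y'),\qquad b_n(ay)=a^nb_n(y).
\]
In row (5), an element $a\in\Z_p^{la}$ acts on $G$ by $(1+x)^a$. For $|x|\le s<1$ and $k$ large, this series converges to a point of $G$, because the $k$-th norm of $\binom an$ is at most $p^{n/(p^k(p-1))}$.

There are no higher coherences to check. Every finite product of $\cR$, $G$, $H$ and $\Gm$ is an increasing union of static affinoids, and is a substack of a static affinoid. So these products form an ordinary category. In it, the module and bilinearity axioms are the usual identities of power series; in row (5) they follow from the density of $\mathbb N$ in $\Z_p$. Left Kan extension carries these structures to analytic stacks. In particular, the identity $\psi(ax,y)=\psi(x,ay)$ gives a map $\psi\colon G\otimes_{\cR}H\to\Gm$.

\begin{proposition}\label{prop:rankone}
In each of the five rows, $(G,H,\psi)$ satisfies the hypotheses of Theorem \ref{thm:criterion}.
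\end{proposition}

\begin{proof}
Let $j\colon G\to\PP^1_A$ be the inclusion and $f$ the structure map of $\PP^1_A$. By (S5) and (S6), the map $g=fj$ is smooth and $g^!1=j^*\Omega^1[1]$. The form $dx$ trivializes $j^*\Omega^1$, which proves (a). The zero section is cut out by $x=0$. So $e_!1$ is the cone of $x\colon1_G\to1_G$, which proves (c).

For (b), note that $B=A\oplus tB$, and hence $B[1/t]=A[x]\oplus tB$. The line $\PP^1_A$ is the union of the closed substacks $\Aff^1=\AnSpec A[x]$ and $Z$, whose intersection is $\AnSpec B[1/t]$. Since $G\subset\Aff^1$, we have
\[
j_!j^*\Omega^1=\fib\big(\Omega^1|_{\Aff^1}\to\Omega^1|_{\Aff^1\cap Z}\big),\qquad
\Omega^1=\fib\big(\Omega^1|_{\Aff^1}\oplus\Omega^1|_Z\to\Omega^1|_{\Aff^1\cap Z}\big).
\]
Apply $f_*[1]$, and use $B\,dt=t^2B\,dx$. The natural map $g_\sharp1=f_*j_!j^*\Omega^1[1]\to f_*\Omega^1[1]$ becomes the quotient map of $A$-modules
\[
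\frac{B[1/t]}{A[x]}\,dx\longrightarrow\frac{B[1/t]}{A[x]+t^2B}\,dx=A\,\frac{dx}{x}.
\]
Therefore, as an $A[x]$-module,
\[
g_\sharp1=B[1/t]/A[x]=\Big\{\sum_{n\geq0}a_nx^{-n-1}:\sum a_nt^n\in B\Big\}.
\]
The counit $g_\sharp1\to A$ is the above quotient map followed by the trace isomorphism. After rescaling our identification by a unit of $A$, it is the residue $\res$, that is, the coefficient of $x^{-1}$.

Let $\lambda_n\colon\sO(H)\to A$ be the coefficient of $b_n$. The map $\beta$ is adjoint to the section $\psi$ of $g^*\sO(H)$. So $\lambda_n\beta$ is adjoint to the function $g^*(\lambda_n)(\psi)$ on $G$, which is $x^n$ by \eqref{eq:psi}. In other words $\lambda_n\beta=\res(x^n\cdot-)$, which is the coefficient of $x^{-n-1}$. Both $g_\sharp1$ and $\sO(H)$ are static, and the $\lambda_n$ are jointly injective as maps of condensed modules. Hence
\[
\beta\Big(\sum a_nx^{-n-1}\Big)=\sum a_nb_n(y).
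\]
This is an isomorphism by \eqref{eq:OH}.
\end{proof}

\begin{theorem}\label{thm:VB}
Let $(A,\cR,G,H,\psi)$ be one of the five rows, or the example of Proposition \ref{prop:tori} with $\cR=\Z$. Let $S$ be an analytic stack over $A$, and let $V$ be a finite locally free $\cR$-module on $S$. Put $V_G=V\otimes_{\cR}G$ and $V_H^\vee=V^\vee\otimes_{\cR}H$. Then the pairing
\[
V_G\otimes V_H^\vee\to G\otimes_{\cR}H\xrightarrow{\ \psi\ }\Gm
\]
induces isomorphisms of Hopf algebras in $\K_S$
\[
[BV_H^\vee]_!\cong[V_G]^*\qquad\text{and}\qquad[V_H^\vee]_!\cong[BV_G]^*,
\]
and also the two dual isomorphisms, in which $[-]_!$ and $[-]^*$ are exchanged. In particular this holds for the universal bundle on $\mathbf{Vect}^{\cR}=\bigsqcup_nB\mathrm{GL}_n(\cR)$.
\end{theorem}

\begin{proof}
On a cover of $S$ the module $V$ is free. There each of the two pairings is a finite product of the rank one pairings. These are perfect by Theorem \ref{thm:criterion} and Propositions \ref{prop:tori} and \ref{prop:rankone}. We conclude by Lemma \ref{lem:perfect}.
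\end{proof}

\begin{remark}\label{rem:Qp}
Over $\Q_p$ we have $|p|^n\le|n!|\le1$. Thus $\G_a^{\sharp,\dagger}$ is the overconvergent neighbourhood $\G_a^\dagger=\DD^{\le0}$ of zero, and row (4) gives the statement in the introduction.
\end{remark}

\subsection{Cartier duality for gerbes}

Let $\cR$ be a ring stack over $S$, and let $M$, $N$ and $\omega$ be connective $\cR$-modules. Fix an $\cR$-linear map $\Psi\colon M\otimes_{\cR}N\to\omega$ and a homomorphism $\exp\colon\omega\to\Gm$. Let $X$ be a stack over $S$ and $\eta\colon X\to B^2M$ a gerbe banded by $M$. The universal case is $X=B^2M$. We now work over $X$, in the stable category of sheaves of $\cR$-modules.

\begin{construction}\label{con:gerbes}
View $\eta$ as a linear map $\cR\to M[2]$, and let $\sM$ be its fibre. Thus we have a triangle
\[
M[1]\to\sM\to\cR\xrightarrow{\ \eta\ }M[2].
\]
The fibre of $\sM\to\cR$ over $1$ is the given gerbe. Using the map $N\to\RHom_{\cR}(M,\omega)$ given by $\Psi$, put
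\[
\sN=N\times_{\RHom_{\cR}(M[1],\,\omega[1])}\RHom_{\cR}(\sM,\omega[1]).
\]
Applying $\RHom_{\cR}(-,\omega[1])$ to the triangle above and pulling back to $N$, we get a triangle
\[
\omega[1]\to\sN\to N\to\omega[2].
\]
Its last map is $\Psi(\eta,-)$, up to the sign that comes from rotating triangles. So $\sN$ is the fibre of $\Psi(\eta,-)$, as in \cite[Construction 3.3.1]{RC25}. We use this triangle to identify its band with $\omega$.

Evaluation gives a pairing $\sM\otimes_{\cR}\sN\to B\omega$. By construction, its restriction to $BM\otimes_{\cR}\sN$ comes from $\Psi$. Its restriction to $\sM\otimes_{\cR}B\omega$ comes from the action of $\cR$ on $B\omega$. All of this is compatible with base change in $X$.
\end{construction}

\begin{theorem}\label{thm:gerbes}
Suppose that the pairings $\cR\otimes B\omega\to B\Gm$ and $BM\otimes N\to B\Gm$ obtained by composing with $\exp$ are perfect. Then so is $\sM\otimes\sN\to B\omega\to B\Gm$. Thus $[\sN]^*\cong[\sM]_!$ and $[\sM]^*\cong[\sN]_!$ as Hopf algebras in $\K_X$.
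\end{theorem}

\begin{proof}
By Lemma \ref{lem:perfect} we may pass to a cover of $X$ and choose a nullhomotopy of $\eta$. It gives a splitting $\sM=BM\oplus\cR$, and hence
\[
\RHom_{\cR}(\sM,\omega[1])=\RHom_{\cR}(M,\omega)\oplus B\omega,\qquad\sN=N\oplus B\omega.
\]
Under these splittings, evaluation is the product of the two given pairings. Apply Lemma \ref{lem:perfect} again.
\end{proof}

\begin{example}\label{ex:gerbes}
Let $\{M,N\}=\{V_G,V_H^\vee\}$ be any pair from Theorem \ref{thm:VB}, in either order. Then Theorem \ref{thm:gerbes} applies with $\cR=\Z$ and $\omega=\Gm$. In rows (2), (4) and (5), one of $G$ and $H$ is the ring stack of the row. There we may also take $\cR$ to be that ring stack and $\omega$ to be the other group, with $\exp$ given by pairing with $1\in\cR$.
\end{example}

\subsection{Application: the Hodge--Tate stack and the Simpson gerbe}

Let $X$ be a smooth rigid variety over a complete algebraically closed extension of $\Q_p$, regarded as an analytic stack. Put
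\[
M=T_X^\dagger(1),\qquad N=T_X^{*,\an}(-1),\qquad\Psi=\exp\langle-,-\rangle\colon M\otimes N\to\Gm.
\]
We use the definitions for which the theorem is stated in \cite[Definitions 3.4.1 and 3.4.3]{RC25}. The Hodge--Tate stack $X^{\HT}$ is the $M$-gerbe over $X$ attached to the Hodge--Tate class $\eta\colon X\to B^2M$. The Simpson gerbe $\rho\colon\sS_X\to N$ is the fibre of $\Psi(\eta,-)\colon N\to B^2\Gm$. (For the relation with the original construction of Bhatt and Zhang see \cite[Remark 3.4.4]{RC25}.) The argument below works for any class $\eta$.

Apply Construction \ref{con:gerbes} with $\cR=\Z$ and $\omega=\Gm$. Then $\sN=\sS_X$, and $\sM$ is the extended Hodge--Tate stack
\[
X^{\HT,\mathrm{ext}}=\bigsqcup_{n\in\Z}X^{\HT,(n)},\qquad X^{\HT,(0)}=BM,\quad X^{\HT,(1)}=X^{\HT}.
\]
If $\eta$ is trivialized on $U\to X$, then $\sS_{X,U}=N_U\times B\Gm$. A sheaf on $\sS_X$ has \emph{weight $n$} if, for every such $U$, its pullback is $\sO(n)$ tensored with a sheaf from $N_U$. Here $\sO(1)$ is the universal line bundle on $B\Gm$.

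\begin{theorem}\label{thm:HT}
The pairing $X^{\HT,\mathrm{ext}}\otimes\sS_X\to B\Gm$ is perfect, so that $[X^{\HT,\mathrm{ext}}]^*\cong[\sS_X]_!$ in $\K_X$. Moreover:
\begin{enumerate}
\item There is a $\D(N)$-linear decomposition $\D(\sS_X)=\prod_{n\in\Z}\D(\sS_X)^{\wt=n}$, and $\rho^*$ identifies $\D(N)$ with $\D(\sS_X)^{\wt=0}$.
\item The Fourier--Mukai transform restricts to $\D(N)$-linear equivalences
\[
\D(X^{\HT,(n)})\cong\D(\sS_X)^{\wt=n}.
\]
On the left, $\D(N)\cong\D(BM)$ acts by convolution.
\item For all $n,m\in\Z$, the tensor product induces an equivalence
\[
\mu\colon\D(\sS_X)^{\wt=n}\otimes_{\D(N)}\D(\sS_X)^{\wt=m}\xrightarrow{\ \sim\ }\D(\sS_X)^{\wt=n+m}.
\]
In particular, each weight category is an invertible $\D(N)$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
Perfectness is Example \ref{ex:gerbes} for row (4), together with Remark \ref{rem:Qp}. We obtain symmetric monoidal equivalences
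\[
\Phi\colon\prod_{n\in\Z}\D(X^{\HT,(n)})=\D(\sM)\xrightarrow{\ \sim\ }\D(\sS_X),\qquad\Phi_0\colon\D(BM)\xrightarrow{\ \sim\ }\D(N),
\]
from convolution to tensor product.

Let $i\colon BM\to\sM$ be the inclusion. By Construction \ref{con:gerbes}, the pairings underlying $\Phi$ and $\Phi_0$ have the same restriction to $BM\otimes\sS_X$. So Construction \ref{con:FM} gives $\Phi\circ i_!=\rho^*\circ\Phi_0$ as symmetric monoidal functors. This makes $\Phi$ linear over $\D(BM)\cong\D(N)$. Convolution with $\D(BM)$ preserves each factor $\D(X^{\HT,(n)})$.

Suppose that $\eta$ is trivialized on $U$. Over $U$, the functor $\Phi$ is the product of $\Phi_0$ and the transform for $\Z$ and $B\Gm$. The latter sends the skyscraper at $n$ to $\sO(n)$. So over $U$, the functor $\Phi$ identifies the $n$-th factor with $\D(N_U)\otimes\sO(n)$. Such $U$ cover $X$, and being supported on $X^{\HT,(n)}$ is a local condition. Hence $\Phi$ identifies $\D(X^{\HT,(n)})$ with $\D(\sS_X)^{\wt=n}$. This proves (1) and (2).

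The same local description shows that the analogue $\mu_U$ of $\mu$ over $U$ is an equivalence, since each weight category is then free of rank one over $\D(N_U)$. It remains to descend this. Cover $X$ by affinoid opens $X_i$. By (S5), there are affinoid $!$-covers $U_i\to X_i$ on which $\eta$ is trivial, and each $U_i\to X$ is a composite of open immersions and an induced map. For a map $T'\to T$ of either kind, and any $Y\to T$, we have
\[
\D(Y)\otimes_{\D(T)}\D(T')=\D(Y\times_TT').
\]
Indeed, for an induced map both sides are the modules in $\D(Y)$ over the same algebra, by (S4) and \cite[Theorem 4.8.4.6]{HA}. For an open immersion, both sides are the quotient of $\D(Y)$ by the modules over the same idempotent algebra, by (S5). Taking $Y=N$ and $Y=\sS_X$, we find that $\mu\otimes_{\D(X)}\D(U_i)=\mu_{U_i}$ is an equivalence.

Finally, for any $!$-cover $T'\to T$, the functor $-\otimes_{\D(T)}\D(T')$ detects equivalences of presentable $\D(T)$-linear categories. This is because $\D(T)=\varinjlim\D(T'^\bullet)$ by (S3), and each term is a $\D(T')$-module. Applying this to $U_i\to X_i$, and then to $\bigsqcup_iX_i\to X$, shows that $\mu$ is an equivalence. Invertibility is the case $m=-n$.
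\end{proof}

\end{document}
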